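\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\bdy}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{The size of layered-triangulations of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaco and Rubinstein showed that every one-vertex triangulation on the
boundary of a genus-$g$-handlebody extends to a layered-triangulation,
and conjectured that the smallest extension is layered. The conjecture
is disproved here for every $g\ge2$, and the order of its failure is
determined. It is shown that an extension with $n$ tetrahedra can
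always be replaced by a layered extension with at most $Cgn$
tetrahedra, where $C$ is an absolute constant, and that the linear
dependence on $g$ is optimal. The same dependence on the genus is found
for layered-triangulations built on strongly irreducible Heegaard
splittings. An infinite family of irreducible $3$--manifolds is given
for which no minimal triangulation is layered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the cost of requiring a triangulation to be
layered. Suppose $H$ is a genus-$g$-handlebody and $\tau$ is a
one-vertex triangulation on $\bdy H$. Jaco and Rubinstein
\cite[Corollary 9.4]{JR} proved that $\tau$ extends to a
layered-triangulation of $H$. Let $\ell(\tau)$ be the least number of
tetrahedra in such an extension, and let $t(\tau)$ be the least number
in any extension without new vertices. Their proof does not compare
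these numbers, but they conjectured that the two are equal
\cite[Conjecture 9.5]{JR}. We show that the conjecture fails in every
genus $g\ge2$, and we find the largest factor by which it fails, up to
an absolute constant. Our main result, Theorem \ref{main}, gives
\[
\max\Big\{\frac54,\,\frac g7\Big\}\ \le\
\sup_\tau\frac{\ell(\tau)}{t(\tau)}\ \le\ Cg ,
\]
where $C$ does not depend on $g$.

In Sections 2 and 3 we set up the tools. It is convenient to replace a
one-vertex triangulation of a surface by its dual graph, and to allow
moves on such graphs that cost $O(g)$ diagonal flips each. A normal
surface may consist of an enormous number of disks, and then it carries
many such graphs. We single one out by a greedy rule. The rule reacts to
a local change by a bounded number of moves, and it treats parallel
sheets of the surface alike.

In Section 4 we use these two properties to follow the graph through a
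triangulated handlebody, from the boundary inward, along a sequence of
normal and almost normal surfaces. The number of moves is at most an
absolute constant times the number of tetrahedra, however large the
surfaces become.

In Section 5 we deduce the upper bound and give two families of examples
for the lower bound. In the first, a layered solid torus makes a
cohomology class grow at the Fibonacci rate, which diagonal flips cannot
do in higher genus. In the second, a Dehn twist about a separating curve
costs one tetrahedron when done by Dehn filling, but a number of flips
proportional to $g$.

In Section 6 we turn to closed $3$--manifolds. A strongly irreducible
genus $g$ Heegaard splitting of a manifold triangulated with $n$
tetrahedra is realized by a layered-triangulation with at most
$Cg(n+g)$ tetrahedra, and the coefficient of $n$ is again of the right
order. We do not treat weakly reducible splittings. We also give a
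negative answer to the question \cite[Question 10.4]{JR} of whether all
but a few minimal triangulations are layered.

The examples in Section 5 do not depend on Sections 3 and 4, and a
reader interested only in the conjecture can go directly to them.

The closest earlier work is that of M. Lackenby and J. Purcell. They
showed that the least size of a triangulation of $S\times I$ is
comparable to the flip distance between its ends, with constants
depending on the genus \cite{LP1}, and they determined the complexity of
lens spaces up to a constant factor \cite{LP2}. In \cite{LP1} they also
conjectured a linear comparison for Heegaard splittings. We follow their
plan of carrying a graph across normal and almost normal surfaces, and
we use their edge swaps and the parallelity bundles of \cite{La}. The
greedy rule, which is Kruskal's algorithm \cite{Kr}, takes the place of
their analysis of annuli; it is what allows for compressions and keeps
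track of the genus. Lemma \ref{exists} is a form of the existence theorem
for almost normal surfaces of Rubinstein, Thompson and Stocking
\cite{Ru,Th,St}, and we prove it by their methods. We add nothing in
genus one, where minimality was proved for infinite families in
\cite{JRT,HS}. For polygons, Z. Wang \cite{Wa} showed that a flip
distance can exceed the corresponding number of tetrahedra.

\section{Triangulations, normal and almost normal surfaces}

All $3$--manifolds are compact and orientable. As in \cite{JR}, the
simplices of a triangulation need not be embedded. Two barycentric
subdivisions make a triangulation simplicial and multiply its size by a
constant; whenever we use normal surfaces, we assume the triangulation
$\T$ is simplicial. Its skeleta are $\T^1$ and $\T^2$. The constants
implied by $O(\cdot)$ are absolute unless we say otherwise. For a
surface $A$, possibly disconnected, $g(A)$ is the sum of the genera of
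its components. The positive boundary of a compression body is
connected; the negative boundary contains no spheres and may be empty.

An \emph{almost normal} surface is normal except for exactly one piece,
which is an octagon or a pair of normal disks joined by an unknotted
tube parallel to an edge. A \emph{bridge disk} for a surface $A$ is an
embedded disk bounded by an arc in $A$ and a subarc of an edge, and
otherwise disjoint from $A\cup\T^1$. Within its tetrahedron, an octagon
has a bridge disk on each side and a tube has one on its outside.

\begin{lem}\label{incomp}
If $A$ is a closed normal surface without sphere components, then
$A\setminus\T^1$ is incompressible in the complement of $\T^1$, and $A$
has no bridge disk.
\end{lem}

\begin{proof}
Up to homotopy, the inclusion of $A\setminus\T^1$ in the complement of
$\T^1$ is a map between dual graphs. It is locally injective, since a
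normal disk meets a face at most once; hence it is $\pi_1$--injective.
The frontier of a neighborhood of a bridge disk would be a compressing
disk for $A\setminus\T^1$.
\end{proof}

\head{Blocks.} Suppose $U$ is a submanifold bounded by a closed normal or
almost normal surface. In each face of $\T$, one of the regions cut out
by normal arcs meets all three edges. Let $\mu(U)$ be the number of
faces for which this region lies in $U$. Then $\mu$ is additive when $U$
is cut along a further normal or almost normal surface.

If $U$ contains no vertex, it meets the edges in \emph{segments}, the
faces in \emph{rectangles} and $\mu(U)$ \emph{hexagons}, and the
tetrahedra in \emph{blocks}. Apart from a block adjacent to an octagon
or tube, each block is a truncated-tetrahedron, a truncated-prism, or a
\emph{product block} between two parallel normal disks. Blocks of the
first two kinds have hexagonal faces, so there are $O(\mu(U)+1)$ blocks
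that are not products.

A connected $U$ with normal boundary and $\mu(U)=0$ is either a vertex
neighborhood or a union of product blocks. In the second case it is an
$I$--bundle over a closed surface. If it also lies in a handlebody, the
bundle is trivial, and we call $U$ a \emph{normal product}. A normal
product over a surface of positive genus contains no octagon, no normal
sphere, and no segment with both ends on the same boundary component.

\section{One-vertex triangulations and cut graphs}

A \emph{cut graph} of a closed surface $A$ is an embedded graph $\G$
whose complement in each component of $A$ is an open disk. We consider
cut graphs up to isotopy, and add or suppress vertices of valence two
freely. A \emph{move} is one of the following, performed in one
component.
\begin{itemize}
\item A \emph{collapse} contracts each tree of a forest in $\G$ to a
point. Its inverse is an \emph{expansion}.
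\item An \emph{exchange} adds an arc, cutting the complementary disk in
two, and then deletes an edge lying between the two disks.
\end{itemize}
Suppose $A$ is connected and has genus $g\ge1$. After removing dangling
trees from $\G$ and expanding it to a trivalent graph, we can take the
dual, which is a one-vertex triangulation. We say any triangulation
obtained in this way is \emph{dual} to $\G$. The next lemma is
essentially in \cite{LP1}.

\begin{lem}\label{flips}
If $\G$ and $\G'$ differ by at most one move, then triangulations dual
to them differ by $O(g)$ diagonal flips.
\end{lem}

\begin{proof}
Two triangulations dual to the same graph differ by retriangulating
polygons with $O(g)$ sides in total, which takes $O(g)$ flips. If $\G'$
is a collapse of $\G$, a triangulation dual to $\G$ is also dual to
$\G'$. For an exchange, write $\G=\G_0\cup e$ and $\G'=\G_0\cup e'$. We
may assume that $\G\cup\G'$ is trivalent and that $e$ and $e'$ are
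different edges of it. They are disjoint spanning arcs of the annulus
$A\setminus\G_0$. Slide the ends of $e$ along the boundary of this
annulus until $e$ becomes $e'$. Each end passes $O(g)$ vertices, and each
passage changes the dual by at most one flip.
\end{proof}

\head{Compressions.} A cut graph on the boundary of an oriented
handlebody is \emph{standard} if it has one vertex, its half-edges occur
in the cyclic order $a_1,b_1,a_1,b_1,\ldots,a_g,b_g,a_g,b_g$, and every
$a_i$ bounds a disk. For a ball, it is a point. Any two standard cut
graphs differ by a homeomorphism of the handlebody. If $R$ is a disjoint
union of handlebodies and $\G$ is a cut graph of $\bdy R$, let
$\lambda(R,\G)$ be the least number of moves needed to make $\G$
standard on every component.

Each edge $e$ of a cut graph $\G$ of $A$ has a \emph{dual curve}, which
crosses $e$ once and is otherwise disjoint from $\G$. Suppose $A$ lies
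in a $3$--manifold and this curve, which may be inessential, bounds a
disk with interior disjoint from $A$. A \emph{compression} of $(A,\G)$
compresses $A$ along the disk and deletes $e$. If the curve is
non-separating, it also deletes a second edge $e'$, so that the result
is again a cut graph.

\begin{lem}\label{compress}
If $(\bdy R',\G')$ is obtained from $(\bdy R,\G)$ by a compression along
a disk in $R$, then $\lambda(R,\G)\le\lambda(R',\G')+O(1)$.
\end{lem}

\begin{proof}
We may assume $R$ is connected. Suppose first that the disk separates,
so $R'=R_1\sqcup R_2$ and $\G=\G_1\cup e\cup\G_2$. In $\bdy R_1$, the
scar of the compression is a disk tethered to $\G_1$ by half of $e$. A
sequence of moves on $\G_1$ can be carried out in $\bdy R$ at no extra
cost. Namely, we isotope each added arc off the tethered disk; and if the
tether is attached to an edge that is to be deleted, we delete only the
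part of that edge on one side of the attaching point. An isotopy of
$\bdy R_1$ that drags the scar along changes $(R,\G)$ only by a
homeomorphism. In this way we make $\G_1$, and then $\G_2$, standard. One
exchange replaces the path joining them by an arc that leaves each of
them in the corner before $a_1$. One collapse then gives a standard
graph.

Now suppose the disk does not separate, so $\G=\G'\cup e\cup e'$. The
edge $e'$ cuts $\bdy R'\setminus\G'$ into two disks, each containing one
scar. Let $x$ be an end of $e$. Exchange $e'$ for a loop $a$ at $x$ that
encircles the scar on the same side. Then exchange $e$ for a loop $b$ at
$x$ that runs once over the handle and returns next to $a$. Now $a\cup b$
is a standard graph for a solid torus summand of $R$, with complementary
summand $R'$. After one expansion we are in the separating case.
\end{proof}

Fix a side of $A$. A \emph{descent} of length $m$ from $(A,\G)$ to
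$(A',\G')$ is a sequence of $m$ moves and compressions, together with
any number of isotopies and deletions of sphere components. All the
compressing disks are required to lie on the chosen side.

\begin{cor}\label{descent}
Suppose there is a descent of length $m$ from $(A,\G)$ to $(A',\G')$
inside a submanifold $U$ with $A\subset\bdy U$.
\begin{enumerate}
\item If $U$ lies in a union of handlebodies $R$ with $\bdy R=A$, then
$A'$ bounds a union of handlebodies $R'\subset R$, and
$\lambda(R,\G)\le\lambda(R',\G')+O(m)$.
\item Suppose $U$ is irreducible, and $A$ is incompressible in $U$ and
has no spheres. Discard the spheres of $A'$. Then $A'$ is isotopic to
$A$, and after this isotopy $\G'$ differs from $\G$ by at most $m$
moves.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma \ref{compress}. In (2), every compression of
a non-spherical component is along an inessential curve. It changes that
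component by an isotopy, and its graph by the collapse of a dangling
tree.
\end{proof}

\head{Greedy cut graphs.} An \emph{ordered cell structure} $X$ on $A$ is
an embedded graph whose complementary \emph{regions} are disks, together
with a total order on its edges. Go through the edges in order, and
delete an edge whenever it lies between two different regions of the
current graph. What remains is a cut graph $\G(X)$. The deleted edges
form the minimal spanning forest of the dual graph of $X$.

An \emph{operation} on $X$ is one of the following:
\begin{enumerate}
\item changing the position of one edge in the order;
\item deleting an edge between two different regions, or the inverse;
\item contracting an edge with distinct ends, or the inverse.
\end{enumerate}

\begin{lem}\label{operations}
An operation changes $\G(X)$ by at most two moves. Suppose an edge $e$
has the same region on both sides, and its dual curve in that region
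bounds a disk. Then deleting $e$ and compressing along the disk changes
$\G(X)$ by a compression.
\end{lem}

\begin{proof}
Changing the position of one edge changes a minimal spanning forest by
at most one substitution, and this is an exchange. For (2), put the edge
first; then deleting it has no effect on $\G(X)$. For (3), put the edge
last. It is not a loop, so its dual is not a bridge, and it survives in
$\G(X)$; contracting it is a collapse. Finally, the compression removes
a loop from the dual graph and splits a vertex in two. The minimal
spanning forest is unchanged if the curve separates, and gains one edge
otherwise.
\end{proof}

\begin{lem}\label{ball}
Suppose a ball $P$ meets $A$ in a connected subsurface $Y\subset\bdy P$
that is a subcomplex of $X$. Suppose the cell structure of $Y$ extends to
one on $\bdy P$ with $m$ edges. Let $A'$ be obtained from $A$ by
replacing $Y$ with the rest of $\bdy P$. Let $X'$ be its cell structure,
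with any order that agrees with that of $X$ away from $P$. Then there is
a descent of length $O(m)$ from $(A,\G(X))$ to $(A',\G(X'))$, with
compressing disks in $P$.
\end{lem}

\begin{proof}
If $Y=\bdy P$, we delete a sphere. Otherwise $Y$ is planar with $j\ge1$
boundary circles. By $O(m)$ operations, reduce its interior edges to
$j-1$ arcs connecting these circles. The dual curves of these arcs lie in
$Y$, so they bound disks in $P$. Compress along them in turn. This turns
$Y$ into $j$ disks, which are isotopic to the components of
$\bdy P\setminus Y$. Another $O(m)$ operations give these disks the
required cell structure and order.
\end{proof}

\section{Normal and almost normal surfaces in a handlebody}

Thicken $\T$ to a handle decomposition, with one handle for each
simplex. A normal or almost normal surface $A$ meets the handles in
disks, except at a tube, along which we add one edge. These disks are the
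regions of a cell structure $X(A)$. The other edges of $X(A)$ lie in the
walls between handles, where they form families of parallel arcs. Fix an
order on all the possible families, and order each family from one side
to the other. This makes $X(A)$ an ordered cell structure, invariant
under normal isotopy, in which \emph{neighboring parallel edges are
consecutive}. We write $\G(A)$ for $\G(X(A))$.

\subsection{Descent from an almost normal surface}

Topologically, the next lemma is the usual shrinking of a surface up to a
barrier, as in \cite{JR0}. The point is the bound on the length.

\begin{lem}\label{sweep}
Suppose $A$ is almost normal, and $U$ is a submanifold whose boundary is
the union of $A$ and a normal surface, possibly empty. Then there are a
normal surface $A'\subset U$ and a descent in $U$ from $(A,\G(A))$ to
$(A',\G(A'))$ of length
\[
O\big(\mu(U)+1+g(A)-g(A')\big).
\]
The surface $A'$ is the frontier of a submanifold $Z\subset U$ that
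contains $A$ and misses $\bdy U\setminus A$. If $U$ contains the inside
of a tube of $A$, then $A'$ is the result of compressing the tube.
Otherwise, $Z$ contains a bridge disk for the octagon or tube.
\end{lem}

\begin{proof}
If $U$ contains the inside of a tube, compress the tube and use Lemma
\ref{operations}. So suppose the octagon or tube has a bridge disk
$\delta$ in $U$, and let $s$ be the segment in $\bdy\delta$. Remove small
vertex neighborhoods from $U$, and put $\mu=\mu(U)+1$.

Let $\B$ be the union of the pieces of handles in $U$ that correspond to
segments, rectangles and product blocks with both ends on $A$. A block
containing a tube does not count as a product block. Then $\B$ is an
$I$--bundle with horizontal boundary in $A$. Its vertical boundary meets
only hexagons and non-product blocks, so it consists of $O(\mu)$ walls.

Mark the component of $\B$ that contains $s$. If two of the three
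segments of a hexagon lie in marked components, then the third segment
also has both ends on $A$; mark the hexagon, and then the component
containing the third segment. Continue as long as possible. Let $Z_0$ be
a regular neighborhood of the union of $A$, $\delta$, and the marked
components and hexagons.

\head{Step 1. The frontier of $Z_0$.} A rectangle has zero or two marked
segments, and a hexagon has zero, one or three. Hence the frontier meets
the faces in normal arcs. In a truncated-tetrahedron or truncated-prism,
being joined by a marked segment is an equivalence relation on the four
or three normal disks in its boundary. A class that meets $A$ contributes
one normal triangle or quadrilateral to the frontier, unless it contains
all the disks, in which case it contributes a sphere inside the block. A
block containing a tube behaves in the same way, the tube being absorbed
along with $s$. A block adjacent to an octagon is cut by $\delta$ into
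two halves, each of which contributes triangles or a sphere. Let $Z$ be
$Z_0$ together with the balls bounded by these spheres. Its frontier $A'$
is normal.

\head{Step 2. Simplifying the marked components.} Let $B$ be a marked
component. It is an $I$--bundle over a surface $F$ with boundary, and its
horizontal boundary $Y\subset A$ double covers $F$. Let $m$ be the number
of edges in $\bdy Y$, and let $r$ be the rank of $H_1(F)$. The cell
structure of $Y$ is lifted from $F$. The two lifts of an interior edge
are consecutive, so the interior edges of $F$ inherit an order.

Move the $m$ edges of $\bdy Y$ to the end of the order. Then the set
$E_Y$ of interior edges of $Y$ that the greedy rule deletes is found by
applying the rule to $Y$ alone. Let $E_F$ be the set that the rule
deletes from $F$, and let $\widetilde E$ be its preimage in $Y$. We claim
that
\[
|E_Y\setminus\widetilde E|\le r .
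\]
At any stage, call two regions \emph{joined} if they are connected across
edges already examined. The classes of joined regions in $Y$ are the
components of the preimages of the classes in $F$. An edge of
$E_Y\setminus\widetilde E$ therefore lies over an edge $e$ that has the
same class on both sides, where the preimage of this class is
disconnected before $e$ is examined and connected afterwards. Each such
$e$ accounts for one edge of $E_Y\setminus\widetilde E$, and it closes up
a one-sided curve in its class. This curve is disjoint from those found
earlier, since they lie in classes with connected preimage. As $F$
contains at most $r$ disjoint one-sided curves, the claim follows.

Now delete $\widetilde E$ from the cell structure. The greedy rule
deletes at most one further interior edge of $Y$, and its choices among
the edges not interior to $Y$ are unchanged. By the claim, the cut graph
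changes by at most $r$ exchanges. What is left in $Y$ is the preimage of
a graph in $F$ that contains $\bdy F$ and has a single region. Contract
the dangling trees of this graph, and all but the earliest edge in each
chain of interior edges in series. The lifts of the contracted edges
belong to the cut graph, so this costs $O(1)$ collapses. The graph in $F$
now has $O(m+r)$ edges. With $O(m+r)$ operations, replace it by the
handle decomposition that it determines. Then $F$ is a union of embedded
disks meeting along arcs, and $B$ is the union of the prisms over these
disks.

Do this for every marked component. The sum of the numbers $m$ is
$O(\mu)$, and $r\le g(Y)+m$. Moreover, the frontier of $Z_0$ is obtained
from $A$ by removing the disjoint subsurfaces $Y$, and then removing and
attaching $O(\mu)$ cells of bounded size. Hence
$g(A')\le g(A)-\sum g(Y)+O(\mu)$. So both the number of moves used and
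the total size of the prisms are $O(\mu+g(A)-g(A'))$.

\head{Step 3. The descent.} Push $A$ across a neighborhood of $\delta$,
and then across the marked components and hexagons, in the order in which
they were marked. Cross a component one prism at a time. Begin with a
prism adjacent to $\delta$, or to the hexagon that caused the component
to be marked, and take each later prism adjacent to an earlier one. A
prism then meets the current surface in its top, its bottom and at least
one side. The handle of a hexagon meets it in a disk or an annulus. In
every case the intersection is connected, so Lemma \ref{ball} applies.

After the spheres of Step 1 are deleted, we reach $A'$ with a subdivision
of $X(A')$. Away from hexagons and non-product blocks, its edges are
edges of $X(A)$ in their original order, which is their order in
$X(A')$. The remaining edges are corrected by $O(\mu+g(A)-g(A'))$
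operations.
\end{proof}

\subsection{Existence of almost normal surfaces}

Let $R$ be a handlebody of positive genus, with normal boundary $N$, in
the interior of a triangulated $3$--manifold. Let $W\subset R$ be a
compression body with positive boundary $N$. A closed surface $A$ in the
interior of $W$, possibly empty and without sphere components, is
\emph{intermediate} in $W$ if $A$ is the negative boundary of a
compression body $W^+(A)\subset W$ with positive boundary $N$. We write
$W^-(A)$ for the closure of $W\setminus W^+(A)$.

Such a surface is incompressible in $W^+(A)$. On its other side it bounds
handlebodies that are $\pi_1$--injective in $R$; in particular, no
component of $A$ lies in a ball. If we compress $A$ along any disk in $W$
and discard spheres, the result is again intermediate.

From now on, choose $W$ so that its negative boundary $N'$ is normal and
$\mu(W)$ is positive and as small as possible. This can be done, since
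$R$ itself is a candidate. If $A$ is normal and intermediate in $W$, then
$\mu$ vanishes on $W^+(A)$ or on $W^-(A)$. Each component of $W^-(A)$
contains exactly one component of $A$. Therefore:
\begin{itemize}
\item[$(*)$] either $W^+(A)$ is a normal product and $A$ is normally
parallel to $N$, or $W^-(A)$ is a union of normal products and $A$ is
normally parallel to $N'$.
\end{itemize}

\begin{lem}\label{exists}
There is an almost normal surface $A$, intermediate in $W$, that is one
of the following:
\begin{enumerate}
\item a surface with an octagon;
\item a copy of $N'$ with a tube along a segment having both ends on
$N'$;
\item a copy of $N$ or of $N'$, joined by a tube to a normal sphere.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $W$ contains a normal sphere. If $W$ contains vertices, remove
all their neighborhoods; otherwise remove the ball bounded by one normal
sphere. What remains is connected, and the normal disks of each of its
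blocks are connected by segments. So some segment joins one of the new
spheres to $\bdy W$, and we have (3).

We now assume that $W$ contains no normal sphere, and hence no vertex.
It then contains no almost normal sphere either, since Lemma \ref{sweep},
applied to the outside of one, would give a normal sphere.

The set $k=\T^1\cap W$ is a union of properly embedded arcs. Consider
sweep-outs $f\colon W\to[0,1]$ in which $f^{-1}(1)=N$, the set
$f^{-1}(0)$ is the union of $N'$ and a graph disjoint from $k$, and the
other levels $L_u=f^{-1}(u)$ are parallel to $N$. We require that $f|k$
be Morse, with distinct critical values. Choose $f$ to minimize first
the number of critical points of $f|k$, and then the number of pairs
consisting of a minimum and a higher maximum.

\medskip\noindent{\bf Case A.} Some minimum is lower than some maximum.

There are then a minimum at height $a$ and a maximum at height $b>a$ with
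no critical value between them. Let $a<u<b$. A \emph{parallelism} for a
subarc of $k$ is an embedded disk that is bounded by this subarc and an
arc in $L_u$, and is otherwise disjoint from $k$. It is allowed to cross
$L_u$. Isotoping $k$ across such disks, as in Gabai \cite{Ga}, shows:
\begin{itemize}
\item[(i)] a subarc with a parallelism does not meet $L_u$ in its
interior;
\item[(ii)] a subarc above $L_u$ and a subarc below $L_u$ do not have
parallelisms that are disjoint away from $k$.
\end{itemize}
Indeed, if (i) failed, we could replace at least two critical points by
at most one. If (ii) failed, we could either remove critical points or
move a maximum below a minimum.

Isotope the faces, fixing $k$, so that $f$ is Morse on them with distinct
critical values. We can also arrange that a face contains a parallelism
for a lower subarc when $u$ is just above $a$, and one for an upper
subarc when $u$ is just below $b$. Whenever $L_u$ meets a face in an arc
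with both ends on one edge, an outermost such arc cuts off a lower or an
upper parallelism. By (ii), a level does not provide both kinds. Nor do
the two levels on either side of a tangency provide opposite kinds. For
the two disks would be disjoint, and their arcs would project to arcs of
one level that can be made disjoint away from $k$; so the isotopy used
for (ii) could still be performed. Hence some level $L$ meets the faces
only in normal arcs and circles.

Consider a normal curve of $L$ on the boundary of a tetrahedron, and
suppose it meets an edge at two points. An arc of the curve between these
points, pushed into the interior of the tetrahedron along $L$, is
unknotted. So it bounds a parallelism with the subarc of the edge between
the points. By (i), the two points are consecutive among the points of
$L$ on that edge. It follows that every such curve has length $3$, $4$
or $8$, and that no tetrahedron has two curves of length $8$. A curve of
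length $8$ provides both an upper and a lower parallelism in its
tetrahedron. By (ii), there is at most one such curve altogether.

Compress $L$ along the circles in the faces, and then inside the blocks,
until each normal curve bounds a disk of the surface. Discard the
components that miss $\T^2$, which are spheres. The result $A$ is normal
or has one octagon. It has no spheres, so it is intermediate. Also
$A\cap k=L\cap k$, and each component of $k\setminus A$ lies on the same
side of $A$ as it does of $L$, because the side is determined by counting
crossings along $k$ from $\bdy W$. Thus on each side of $A$ there is a
segment with both ends on $A$. By $(*)$, $A$ is not normal, and we have
(1).

\medskip\noindent{\bf Case B.} No minimum is lower than a maximum.

Since $W$ has a hexagon, some arc of $k$ has both ends on $N$ or both on
$N'$. So $f|k$ has a critical point. The highest critical point is not a
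minimum, since $N$ has no bridge disk. Hence all critical points are
maxima, and the lowest one gives a bridge disk above a level $L_u$ with
$u$ small.

Consider regular neighborhoods $V$ of the union of $N'$ and a graph
disjoint from $k$, whose frontier $L$ is intermediate in $W$. Call an
essential curve of $L\setminus k$ \emph{lower} if it bounds a disk in
$V\setminus k$, and \emph{upper} if it bounds a disk in
$W^+(L)\setminus k$. A bridge disk outside $V$ gives an upper curve, the
boundary of a neighborhood of its arc. So there is a $V$ with an upper
curve. Choose one that minimizes $\sum(2g(L_i)-1)$, summed over the
components $L_i$ of $L$. By Lemma \ref{incomp}, $V$ is not a collar of
$N'$, so there is a lower curve as well.

\emph{Every lower curve meets every upper curve.} Suppose instead that a
lower curve $c_-$ is disjoint from an upper curve $c_+$. The arcs of
$k\cap V$ all run from $L$ to $N'$, so $c_-$ is essential in $L$. On the
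other hand, $L$ is incompressible in $W^+(L)$, so $c_+$ bounds a disk in
$L$. This disk meets $k$ and misses $c_-$. Cut $V$ along the disk bounded
by $c_-$ and discard any ball. The result is again a neighborhood of
$N'$ and a graph. In its frontier, $c_+$ bounds a disk meeting $k$, on a
component of positive genus. So $c_+$ is still an upper curve, contrary
to minimality.

Next we move $L$ by isotopies that preserve $k$. Call a position
\emph{low} if some circle of intersection with a face is a lower curve.
Call it \emph{high} if some component of intersection with a face is an
upper curve, or is the arc of a bridge disk outside $V$. Both kinds of
position occur, since any compressing disk can be isotoped into a face.
Join a low position to a high one by a generic isotopy. The curves of
intersection just before and just after a tangency can be made disjoint
in $L\setminus k$. So a low position is neither high nor adjacent to a
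high position, and some position is neither low nor high.

Among such positions, take one with the fewest components of
intersection. An innermost circle in a face would be inessential in
$L\setminus k$, and could be removed because $W\setminus k$ is
irreducible. So there are no circles. An outermost arc with both ends on
one edge would give a bridge disk, necessarily outside $V$. So all the
arcs are normal. Since $L$ and a copy of $N'$ meet each segment in the
same number of points, $V$ meets $\T^2$ in a collar of $N'\cap\T^2$.

Let $Q$ be a component of the intersection of $L$ with a block. Each
curve of $\bdy Q$ is parallel in $Q$ to a curve bounding a disk in $V$,
namely a copy of a normal disk of $N'$. This is a lower curve unless $Q$
is a disk. It follows that no upper curve lies in a single piece $Q$.

Let $D$ be a disk bounded by an upper curve, chosen to meet $\T^2$
minimally. Then $D\cap\T^2$ is a non-empty union of arcs. An outermost
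arc $\beta$ cuts off a subdisk lying in a block, whose boundary is
$\beta$ together with an arc $\alpha$ in a piece $Q$. If both ends of
$\beta$ were on the same arc of $L\cap\T^2$, this subdisk and a half-disk
in the face would form a disk with boundary in $Q$. That boundary would
be inessential in $L\setminus k$, and we could reduce $D\cap\T^2$. So
$\beta$ joins two different arcs, and is parallel in its face to a
segment $s$ of $k\setminus V$. We obtain a bridge disk for $s$ within the
block. Also, $\alpha$ joins two different curves $\gamma_1,\gamma_2$ of
$\bdy Q$, since a normal disk meets a face at most once.

The frontier in $Q$ of a neighborhood of
$\gamma_1\cup\alpha\cup\gamma_2$ bounds a disk in $V$, the band sum of
two copies of normal disks. It misses the arc of the bridge disk, so it
is not a lower curve. Hence it bounds a disk in $Q$, and $Q$ is an
annulus. The bridge disk shows that $Q$ is an unknotted tube parallel to
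$s$. Every other piece is a disk, since otherwise it would contain a
lower curve missing the bridge disk. This gives (2).
\end{proof}

\subsection{The cut graph of a normal boundary}

\begin{prop}\label{normalbound}
If a handlebody $R$ in the interior of a triangulated $3$--manifold has
normal boundary $N$, then
\[
\lambda(R,\G(N))=O\big(\mu(R)+g(N)\big).
\]
\end{prop}

\begin{proof}
There is nothing to prove for a ball. Otherwise, choose $W$ as above, and
let $A$ be given by Lemma \ref{exists}. Apply Lemma \ref{sweep} to
$W^+(A)$ and to $W^-(A)$, and discard spheres. We obtain normal
intermediate surfaces $N_+$ and $N_-$, respectively. We claim that $N_+$
is normally parallel to $N$ and that $N_-$ is normally parallel to $N'$.

If $A$ has an octagon, then both $W^-(N_+)$ and $W^+(N_-)$ contain the
octagon, and the claim follows from $(*)$. If $A$ is a copy of $N'$ with
a tube, then $N_-$ is that copy. Also $W^-(N_+)$ contains a normal sphere
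or a segment with both ends on $N'$, so $(*)$ applies to $N_+$. If $A$ is
a copy of $N$ tubed to a sphere, then $N_+$ is that copy, and
$W^+(N_-)$ contains a normal sphere. This proves the claim.

By Corollary \ref{descent}(2), $A$ is isotopic to $N$, and $\G(A)$
differs from $\G(N)$ by $O(\mu(W))$ moves. Let $R'$ be the union of the
handlebodies in $R$ bounded by $N'$. Corollary \ref{descent}(1) gives
\[
\lambda(R,\G(N))\le\lambda(R',\G(N'))+O\big(\mu(W)+g(N)-g(N')\big).
\]
Since $\mu(R')=\mu(R)-\mu(W)<\mu(R)$, the proposition follows by
induction, applied to the components of $R'$.
\end{proof}

\section{Layered-triangulations of handlebodies}

We recall the definitions from \cite[Section 9]{JR}. A
\emph{$g$--spine} is a one-vertex triangulation of a surface with one
boundary component and Euler characteristic $1-g$. Layering a tetrahedron
on each of its $3g-2$ interior edges gives a \emph{minimal
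layered-triangulation} of the genus-$g$-handlebody $H$. A general
\emph{layered-triangulation} is obtained from a minimal one by
repeatedly layering on a boundary edge, which flips that edge. So
$\ell(\tau)-(3g-2)$ is the least number of flips that take $\tau$ to the
boundary of a minimal layered-triangulation. Up to homeomorphism of $H$,
there are only finitely many such boundaries.

\begin{lem}\label{lambdabound}
Suppose $H$ has a triangulation with $n$ tetrahedra that induces the
one-vertex triangulation $\tau$ on $\bdy H$. If $\G$ is the trivalent cut
graph dual to $\tau$, then $\lambda(H,\G)=O(n)$.
\end{lem}

\begin{proof}
There are $4g-2$ boundary faces, so $g=O(n)$. Subdivide twice and attach
a collar $\bdy H\times I$, cutting each prism into three tetrahedra. The
new triangulation has $O(n)$ tetrahedra. The middle surface $N$ of the
collar is normal and bounds a copy of $H$. Its normal disks form a
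subdivision of $\tau$ that has $O(g)$ edges and contains $\G$. Thus
$X(N)$ is obtained from $\G$ by $O(g)$ operations. Now apply Lemma
\ref{operations} and Proposition \ref{normalbound}.
\end{proof}

\begin{lem}\label{ellbound}
If $\tau$ is dual to a cut graph $\G$ of $\bdy H$, then
$\ell(\tau)=O\big(g(\lambda(H,\G)+g)\big)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the boundary of a minimal layered-triangulation. By Lemma
\ref{lambdabound}, its dual graph is $O(g)$ moves from a standard graph.
After applying a homeomorphism of $H$ to $\sigma$, we may assume this is
the standard graph nearest to $\G$. By Lemma \ref{flips}, $\tau$ and
$\sigma$ then differ by $O(g(\lambda(H,\G)+g))$ flips. Layer one
tetrahedron for each flip.
\end{proof}

\head{Two families of fillings.} Both of our examples are made in the
following way. Let $X$ be a $3$--manifold whose boundary is a genus $g$
surface and a torus. By \cite[Lemma 9.3]{JR}, given one-vertex
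triangulations of these two surfaces extend to a triangulation of $X$
with no other vertices. Fix such an extension, and fill the torus with a
layered solid torus having $n+O(1)$ tetrahedra. The result has one
interior vertex. It can be merged with the boundary vertex by inserting
two tetrahedra along a face, without changing the manifold or its
boundary triangulation; see \cite{We}, or the dual arch construction in
\cite{Ma}. So if the filled manifold is a handlebody, its boundary
triangulation $\tau_n$ satisfies
\begin{equation}\label{filling}
t(\tau_n)\le n+O(1).
\end{equation}
In the examples, $O(1)$ denotes a quantity bounded independently of $n$.
It may depend on $g$ and on the other choices made.

\medskip\noindent{\bf Example 1.} Let $g\ge2$, and let $X$ be
$T^2\times I$ with $g-1$ one-handles attached to one side. Fill $X$ with
the $n$--tetrahedron layered solid torus whose boundary edges meet the
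meridian in the Fibonacci numbers $F_{n+1},F_{n+2},F_{n+3}$. We obtain a
genus-$g$-handlebody $H$ with boundary triangulation $\tau_n$.

\begin{prop}\label{fibonacci}
In Example 1, $\ell(\tau_n)\ge\frac54\,n-O(1)$.
\end{prop}

\begin{proof}
Suppose $\tau_n$ is obtained by $m$ flips from the boundary $\sigma$ of a
minimal layered-triangulation of $H$. There are finitely many
possibilities for $(H,\sigma)$, so $H^1(H;\mathbb Z)$ has a basis whose
values on the edges of $\sigma$ are $O(1)$. Some element $\phi$ of this
basis is non-zero on the core of the filling solid torus. Then
$|\phi|\ge F_{n+3}$ on one of the three edges of the torus. In $X$, that
edge is homologous to a fixed integral combination of the edges of
$\tau_n$. So on some edge of $\tau_n$, the value of $|\phi|$ is at least
a positive constant times $F_n$.

Let $e_j$ be the edge created by the $j$th flip. Let $M_j$ be the largest
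value of $|\phi|$ on an edge that appears up to that time. The edge $e_j$
lies in two distinct triangles, and each triangle has three distinct
edges. The two triangles cannot both have $e_{j-1}$ and $e_{j-2}$ as
their other edges, since then they would form a torus. So one of them has
an edge that was already present after flip $j-3$. Hence
\[
M_j\le M_{j-1}+M_{j-3}\qquad(j\ge3).
\]
The real root of $x^3=x^2+1$ is less than $1.466$, so $M_m$ is at most a
constant times $1.466^m$. As $1.466^{5/4}<(1+\sqrt5)/2$, the result
follows.
\end{proof}

For the second example we use the projection to the annular complex of a
curve $c$ in $\bdy H$; see \cite[Section 2.4]{MM1}. For simple closed
curves $\alpha$ and $\beta$ that cross $c$ essentially, let
$d_c(\alpha,\beta)$ be the diameter of the union of their projections.
It satisfies the triangle inequality, and
\[
d_c(\alpha,\beta)\le i(\alpha,\beta)+1,\qquad
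d_c(\alpha,T_c^n\alpha)\ge n-O(1),
\]
where $T_c$ is the Dehn twist about $c$. We need three further results.
The set of meridians of $H$ is quasi-convex in the curve graph
\cite{MM2}. There are curves arbitrarily far from this set \cite{He}.
A geodesic in the curve graph, all of whose vertices cross $c$, has
projection of uniformly bounded diameter \cite[Theorem 3.1]{MM1}.

\medskip\noindent{\bf Example 2.} Let $g\ge2$ and $h=\lfloor g/2\rfloor$.
Every curve is within distance two of a curve that separates $\bdy H$
into pieces of genus $h$ and $g-h$. So we can choose such a separating
curve $c$ as far from the meridians as we like. By the results just
quoted, we may assume that all meridians cross $c$, and that $d_c$ is
bounded on pairs of meridians.

Fix a one-vertex triangulation $\tau$ on $\bdy H$, and put
$\tau_n=T_c^n\tau$. The pair $(H,\tau_n)$ is obtained from $(H,\tau)$ by
$\pm1/n$ surgery on a copy of $c$ pushed into $H$. Let $X$ be the
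exterior of this copy. Triangulate its torus so that the meridian and
the framing curve are edges. Then the new meridian meets the three edges
in $1$, $n$ and $n\pm1$ points, and the layered solid torus has $n+O(1)$
tetrahedra \cite[Section 4]{JR}. So \eqref{filling} holds.

Call a simple closed curve \emph{short} in a one-vertex triangulation if
it crosses $c$ essentially and is freely homotopic to $a$, $ab$ or
$ab^{-1}$, for some edges $a$ and $b$. Two such curves can be drawn so
that they meet only near the vertex, where each consists of at most two
chords. They therefore intersect at most four times, and their
$d_c$--distance is at most $5$.

\begin{lem}\label{window}
If two one-vertex triangulations differ by at most $2h-1$ flips, then
they have a short curve in common.
\end{lem}

\begin{proof}
Let $E$ be the set of edges of the first triangulation that are never
flipped. The edges of a triangulation span $H_1(\bdy H)$, so $E$ spans a
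subgroup of rank at least $2g-2h+1$. Let $\pi_1(\bdy H)$ act on the
Bass--Serre tree determined by $c$. An element fixes a point exactly when
its free homotopy class can be made disjoint from $c$. A vertex
stabilizer spans a subgroup of homology of rank at most $2(g-h)$. So the
elements of $E$ have no common fixed point.

If some $a\in E$ has no fixed point, it is the required curve. Otherwise,
by the Helly property of subtrees, there are $a,b\in E$ with disjoint
fixed sets. Then neither $ab$ nor $ab^{-1}$ has a fixed point
\cite[Section I.6.5]{Se}. Since $a$ and $b$ are simple loops meeting only
at the vertex, one of these products is represented by a simple curve.
\end{proof}

\begin{prop}\label{twist}
In Example 2, $\ell(\tau_n)\ge\frac{2h-1}5\,n-O(1)$.
\end{prop}

\begin{proof}
Suppose $m$ flips take $\tau_n$ to the boundary $\sigma$ of a minimal
layered-triangulation. There are finitely many possibilities for
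$(H,\sigma)$, so some meridian meets the edges of $\sigma$ in $O(1)$
points. Hence the short curves of $\sigma$ are at $d_c$--distance $O(1)$
from the meridians, and so from the short curves of $\tau$. The short
curves of $\tau_n$ are at distance at least $n-O(1)$ from these.

Divide the flips into runs of length at most $2h-1$. By Lemma
\ref{window}, each run has a curve that is short at both of its ends.
The curves of consecutive runs are at distance at most $5$. Thus
$n-O(1)\le 5m/(2h-1)$.
\end{proof}

We now have the main theorem.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold for the
handlebody $H$ of any genus $g\ge2$.
\begin{enumerate}
\item Every one-vertex triangulation $\tau$ on $\bdy H$ extends to a
layered-triangulation with at most $Cg\,t(\tau)$ tetrahedra.
\item There are one-vertex triangulations $\tau_n$ on $\bdy H$ with
$\ell(\tau_n)\to\infty$ and
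\[
\liminf_{n\to\infty}\frac{\ell(\tau_n)}{t(\tau_n)}\ \ge\
\max\Big\{\frac54,\,\frac g7\Big\}.
\]
\end{enumerate}
In particular, in every genus $g\ge2$ there are infinitely many
inequivalent $\tau$ for which no minimal extension is layered.
\end{thm}

\begin{proof}
Part (1) follows from Lemmas \ref{lambdabound} and \ref{ellbound}, since
$g=O(t(\tau))$. For (2), combine \eqref{filling} with Proposition
\ref{fibonacci} when $g\le8$, and with Proposition \ref{twist} when
$g\ge9$. In the latter range, $(2h-1)/5\ge(g-2)/5\ge g/7\ge5/4$.
\end{proof}

Note that Lemma \ref{lambdabound} allows interior vertices. So the
theorem remains true if they are allowed in the definition of $t(\tau)$.

\section{Layered-triangulations of $3$--manifolds}

A genus $g$ \emph{layered-triangulation} of a closed $3$--manifold $M$ is
made from layered-triangulations of the two handlebodies of a Heegaard
splitting, attached simplicially. One of the two handlebodies is allowed
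to degenerate to a $g$--spine \cite[Section 10]{JR}. For a Heegaard
surface $\Sigma$, let $\ell(\Sigma)$ be the least number of tetrahedra in
such a triangulation built on $\Sigma$. Let $t(M)$ be the least number of
tetrahedra in any triangulation of $M$.

\begin{thm}\label{closed}
There is an absolute constant $C$ such that every strongly irreducible
Heegaard surface $\Sigma$ of genus $g\ge2$ in a closed $3$--manifold $M$
satisfies
\[
\ell(\Sigma)\le Cg\,\big(t(M)+g\big).
\]
For every $g\ge2$ there are such surfaces $\Sigma_n\subset M_n$ with
\[
t(M_n)\le n+O(1),\qquad \ell(\Sigma_n)\ge\frac{2\lfloor g/2\rfloor-1}5\,n-O(1),
\]
where $O(1)$ is bounded independently of $n$.
\end{thm}

\begin{proof}
The manifold $M$ is irreducible, by Haken's lemma. Subdivide a minimal
triangulation twice. By the theorem of Rubinstein and Stocking
\cite{Ru,St}, a strongly irreducible Heegaard surface in a triangulated
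closed irreducible $3$--manifold is isotopic to a normal or almost normal
surface $A$. Let $V$ be either handlebody bounded by $A$. If $A$ is not
normal, apply Lemma \ref{sweep} to $V$ and use Corollary
\ref{descent}(1). In either case, Proposition \ref{normalbound} gives
$\lambda(V,\G(A))=O(t(M)+g)$. Choose one triangulation dual to $\G(A)$,
and extend it over both handlebodies by Lemma \ref{ellbound}.

For the examples, take $c$ as in Example 2, and glue two copies of $H$ by
$T_c^n$. The manifold $M_n$ is obtained from the double of $H$ by
$\pm1/n$ surgery on $c$, so $t(M_n)\le n+O(1)$. A meridian of one side
and a meridian of the other are at $d_c$--distance at least $n-O(1)$. For
large $n$ they must intersect, so $\Sigma_n$ is strongly irreducible. A
layered-triangulation built on $\Sigma_n$ gives a sequence of flips
between two triangulations, each of which is the boundary of a minimal
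layered-triangulation or of a thickened $g$--spine on its own side. The
proof of Proposition \ref{twist} applies to this sequence.
\end{proof}

\head{Minimal triangulations.} In Theorem \ref{closed} the splitting is
fixed. Even when all splittings are allowed, there are infinitely many
manifolds for which layering does not give a minimal triangulation. This
follows from an estimate of Martelli and Petronio.

\begin{prop}
For $k\ge5$, let $M_k$ be the Seifert fibered space over $S^2$ with $k$
exceptional fibers of type $(2,1)$ and twisting number $-1$, in the
notation of \cite{MP}. No minimal triangulation of $M_k$ is layered.
\end{prop}

\begin{proof}
The manifold $M_k$ is irreducible and has infinite fundamental group, so
$t(M_k)$ equals its Matveev complexity \cite{Ma}. Let
$b\ge-k/2$ be the twisting number of a Seifert fibered space over $S^2$
with $k\ge5$ exceptional fibers, all of type $(2,1)$. The bound of
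\cite{MP} for its complexity is $\max\{0,b+1\}-6+3k$. Thus
$t(M_k)\le3k-6$.

On the other hand, killing the regular fiber and abelianizing maps
$\pi_1(M_k)$ onto $(\mathbb Z/2)^{k-1}$. So every Heegaard splitting has
genus $g\ge k-1$. A genus $g$ layered-triangulation contains a
non-degenerate layered handlebody, so it has at least $3g-2\ge3k-5$
tetrahedra.
\end{proof}

We have not tried to estimate the constant $C$, and the proof of Theorem
\ref{closed} uses strong irreducibility to make the surface almost
normal. This leaves the following.

\begin{ques}
Does $g^{-1}\sup_\tau\ell(\tau)/t(\tau)$ have a limit as $g\to\infty$?
Does the bound of Theorem \ref{closed}, with an absolute constant, hold
for weakly reducible splittings?
\end{ques}

\end{document}
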